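# Radiation law for a vortex precessing in a shallow dimple trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sound emission by a vortex in a wide, shallow dimple trap is derived from the two-dimensional Gross-Pitaevskii equation. We prove that the centred vortex has exactly one growing mode, and obtain its growth rate and radiated power. The power is proportional to the acceleration squared over the precession frequency, but the coefficient is not the uniform-fluid value $\pi^2/2$. For a monotone dimple with density contrast $q$ it lies between $2\pi^2q^2/(1+q)^2$ and $\pi^2q/2$, and both bounds are sharp. A hydrodynamic calculation extends the law to finite orbits and wavelengths.

---

An accelerating quantized vortex radiates sound, and can therefore lose energy even at zero temperature. For a point vortex driven round a circle in a uniform two-dimensional (2D) superfluid, the power is

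$$P=\beta\, m n_0\xi^2\,\frac{a^2}{\omega_{\rm v}},\tag{1}$$

with $\beta=\pi^2/2$ [1,2]. Here $m$ is the atomic mass, $n_0$ the density, $\xi$ the healing length, $a$ the acceleration and $\omega_{\rm v}$ the precession frequency. An isolated vortex, however, precesses only if the fluid is not uniform. Parker, Proukakis, Barenghi and Adams [3] simulated a vortex in a Bose-Einstein condensate with a dimple trap shallow enough for sound to escape. They recovered the form of Eq. (1), fitted $\beta=6.3\pm0.9$, and attributed the excess to radial motion. Further simulations explored emission and reabsorption [4]. Giacomelli and Carusotto [5] found the associated complex Bogoliubov frequency numerically, and Araya Day and Beenakker [6] obtained its statistics in chaotic traps from a random-matrix model. Rigorous results cover the leading-order motion in a nonuniform condensate [7] and radiative corrections for several vortices in a uniform one [8]. To our knowledge, neither the instability in a dimple nor its coefficient has been derived from the Gross-Pitaevskii equation (GPE).

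In this Letter we prove the instability for every sufficiently wide shallow dimple and determine $\beta$ in the wide limit. The density profile polarizes the flow around the displaced vortex, and so changes the dipole moment seen by the sound field. This effect is of order one however slowly the density varies.

We start from the 2D GPE,

$$i\hbar\,\partial_t\psi=-\frac{\hbar^2}{2m}\nabla^2\psi+V(r)\psi+g|\psi|^2\psi-\mu\psi,\tag{2}$$

with $g>0$, $V(0)=0$ and $V(\infty)=V_0<\mu$. Put $n_0=\mu/g$, $\xi=\hbar/\sqrt{m\mu}$ and $m\omega_{\rm d}^2=V''(0)$. A dimple of width $w$ is described by

$$\mu-V(r)=(\mu-V_0)M(\rho),\qquad \rho=r/w,\qquad M(0)=q=\frac{\mu}{\mu-V_0}.\tag{3}$$

We assume that $M$ is a smooth positive radial function on the plane, that $K=-M_{\rho\rho}(0)>0$, and that $M-1$ and its derivatives decay faster than any power. The gaussian dimple of Ref. [3] has $M=1+(q-1)e^{-2\rho^2}$. Define $\Lambda$ through the regular solution of

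$$(\rho MY_\rho)_\rho=MY/\rho,\qquad Y/\rho\to1\ \ (\rho\to\infty),\qquad \Lambda=qY_\rho(0).\tag{4}$$

The function $Y$ is the analogue of the Kirchhoff vector in the theory of vortex sound [9].

Our main result is the following. *For fixed $M$ and sufficiently large $w/\xi$, the centred singly quantized vortex has exactly one exponentially growing Bogoliubov mode. The mode is dipolar. As $w/\xi\to\infty$, its frequency $\omega_{\rm v}+i\gamma$ and the power it radiates obey*

$$\omega_{\rm v}\simeq\frac{\hbar\omega_{\rm d}^2}{2\mu}\ln\frac w\xi,\qquad 
\gamma\simeq\frac\pi4\Lambda^2\,\frac{\hbar\omega_{\rm v}^2}{\mu},\qquad 
\beta\simeq\frac{\pi^2}{2}\Lambda^2,\tag{5}$$

*where $\simeq$ means that the ratio tends to one. Moreover,*

$$\frac{2q}{1+q}<\Lambda<\sqrt q.\tag{6}$$

*The upper bound holds for every $M$, and the lower bound for every nonincreasing $M$. Neither can be improved.*

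The expression for $\omega_{\rm v}$ is the familiar logarithmic one [1,10]. The new content is the existence and uniqueness of the growing mode, its rate, and the coefficient.

For the proof we measure energy in units of $\mu-V_0$, length in units of $\ell=\hbar/\sqrt{2m(\mu-V_0)}$, and set $\hbar=g=1$. Let $\varepsilon=\ell/w$. Primes denote $r$-derivatives, and $M$ now stands for $M(\varepsilon r)$. The vortex is $f(r)e^{i\theta}$, where

$$f''+f'/r-f/r^2+(M-f^2)f=0 .$$

We take the solution that lies between the uniform vortex of density $\min M$, which is a subsolution, and the supersolution $\sqrt{\max M}$. Write $n=f^2$ and $p=f'/f$. A perturbation

$$\delta\psi=e^{i\theta}\left[u\,e^{i(j\theta-\omega t)}+v^*e^{-i(j\theta-\omega^*t)}\right]$$

satisfies

$$\Delta_{j+1}u=(2n-M-\omega)u+nv,\qquad \Delta_{j-1}v=(2n-M+\omega)v+nu,\tag{7}$$

with $\Delta_j=\partial_r^2+r^{-1}\partial_r-j^2/r^2$. A growing mode is a square-integrable solution with ${\rm Im}\,\omega>0$. The labels $(j,\omega)$ and $(-j,-\omega^*)$ describe the same perturbation, so we take $j\ge0$. In the amplitude and phase variables $h=(v+u)/f$ and $T=(v-u)/f$,

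$$\mathcal Dh=2nh+\sigma T,\qquad \mathcal DT=\sigma h,\qquad 
\mathcal D=\Delta_j+2p\,\partial_r,\qquad\sigma=\omega-\frac{2j}{r^2}.\tag{8}$$

The proof has six steps, and $j=1$ in the first five. For pairs $X=(h,T)$ we use the Wronskian

$$[X,\tilde X]=nr\,(h\tilde h'-h'\tilde h+T\tilde T'-T'\tilde T),$$

which is constant for two solutions. We seek the eigenvalue in the half-disc

$$\mathbb D=\{|\omega-\omega_0|\le\omega_0/2,\ {\rm Im}\,\omega\ge0\},\qquad \omega_0=(K/q)\,\varepsilon^2\ln(1/\varepsilon).$$

Constants $C$ are independent of $\varepsilon$ and $\omega$, and $o(\cdot)$ refers to $\varepsilon\to0$ uniformly on $\mathbb D$.

(i) We first estimate the background. The difference $d=f-\sqrt M$ obeys

$$-\Delta_0d+f(f+\sqrt M)d=\Delta_0\sqrt M-f/r^2=O(r^{-2}).$$

The maximum principle with barrier $C/r^2$ gives $d=O(r^{-2})$. The equation then gives $d'=O(r^{-2})$, so $|p|\le C/r$. Differentiating $p'+p/r+p^2=r^{-2}+n-M$ yields

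$$\mathcal Dp=2np-2/r^3-M',\qquad \mathcal D(1/r)=-2p/r^2 .\tag{9}$$

Apply the maximum principle to the first of these equations, using $|M'|\le C\varepsilon^2r(1+\varepsilon r)^{-3}$. For $r\ge1$ we obtain

$$|n-M|+|p'|\le \frac C{r^2},\qquad |p|\le \frac{C}{r^{3}}+\frac{C\varepsilon^2r}{(1+\varepsilon r)^3}.\tag{10}$$

In particular $\int_1^\infty|p|\,dr\le C$.

By compactness, $f/r$ converges with its derivatives on bounded sets to $f_*/r$, where $f_*$ is the vortex in a uniform condensate of density $q$. We use the known facts [11] that $f_*$ is unique, that $f_*'>0$, and that $qr^3p_*\to1$ and $rp_*'/p_*\to-3$ at infinity. By Eq. (9), the translation mode $Z_*=(p_*,1/r)$ solves the *limit problem*, which is Eq. (8) with $f=f_*$ and $\omega=0$.

(ii) Next we construct outgoing solutions. Let $k\simeq\omega/\sqrt2$ solve $k^2(k^2+2)=\omega^2$. Put $\lambda=-k^2/\omega=O(\omega_0)$ and $h=\lambda T+\chi$. Equation (8) becomes

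$$(\Delta_1+k^2)T=S\equiv-2pT'-2\lambda T/r^2+\sigma\chi,\tag{11}$$

$$(\mathcal D-2n+\lambda\sigma)\chi=\left[2\lambda(n-1)-2(1-\lambda^2)/r^2\right]T.\tag{12}$$

The bracket in Eq. (12) is $O(b)$, where $b=r^{-2}+\omega_0(1+\varepsilon r)^{-2}$. Define

$$T^0=\tfrac{i\pi k}{2}H_1^{(1)}(kr),\qquad J^0=\tfrac2kJ_1(kr),\qquad W=r^{-1}(1+|k|r)^{1/2}e^{-r\,{\rm Im}\,k},$$

and let $N[T](r)=\left(|T|+|T'|/(r^{-1}+|k|)\right)/W$. On $r\ge R_0$ we solve

$$T=AT^0+\mathcal GS,\qquad \mathcal GS=\tfrac12\int_r^\infty\left[T^0(r)J^0(s)-J^0(r)T^0(s)\right]S(s)\,s\,ds,$$

where $\chi$ is the bounded solution of Eq. (12) with $\chi(R_0)=B$.

The standard Bessel bounds give $N[T^0]\le C$ and $N[J^0]\le C/[W^2(1+|k|r)]$. Since $W^2(1+|k|r)$ is decreasing,

$$N[\mathcal GS](r)\le C\int_r^\infty\frac{|S(s)|}{W(s)}\,\frac{s\,ds}{1+|k|s}.\tag{13}$$

For large $R_0$ the function $bW$ varies slowly enough to be a barrier for Eq. (12). The maximum principle applied to $|\chi|$ gives

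$$|\chi|\le C\,bW\sup N[T]+|B|e^{-\delta(r-R_0)}$$

for some fixed $\delta>0$.

The term $-2pT'$ contributes at most $C\int_r^\infty|p|N[T]\,ds$ to Eq. (13). It is of Volterra type, so it can be inverted with norm at most $\exp(C\int|p|)\le C$. For the other terms, note that

$$|\lambda|r^{-2}+|\sigma|b\le C(r^{-4}+\vartheta r^{-2}),\qquad \vartheta=\omega_0^2/\varepsilon^2 .$$

They therefore define an operator of norm at most $C[R_0^{-2}+\vartheta\ln(1/\omega_0)]$, with $C$ independent of $R_0$. Fix $R_0$ large. For small $\varepsilon$ the Neumann series converges, and its sum is continuous on $\mathbb D$ and analytic inside.

For bounded $A$ and $B$ the resulting solution satisfies

$$N[T]\le C,\qquad |h|+|h'|\le C(r^{-2}+\omega_0)W\qquad(r\ge R_0),\tag{14}$$

$$N[T-AT^0]=o(1)\qquad(r\ge R_1=\varepsilon^{-3/2}).\tag{15}$$

The bound on $h'$ uses Eq. (12) once more, and Eq. (15) follows from Eqs. (10) and (13). For ${\rm Im}\,\omega>0$ these solutions decay exponentially.

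(iii) We now continue these solutions into the core. At $r=0$ the exponents of Eq. (7) are $\pm2$ for $u$ and $0,0$ for $v$. Let $X_1$ be the solution with $u\simeq r^2$ and $v=O(r^6)$. The condition $[X,X_1]=0$ removes the $r^{-2}$ singularity. Iteration from the origin then gives, uniformly for bounded Cauchy data at $R_0$,

$$u=O(r^2),\qquad v=f'(0)(c_1+c_2\ln r)+O(r^2\ln r).\tag{16}$$

Such a solution is regular exactly when $c_2=0$.

Take any sequence $\varepsilon\to0$, $\omega\in\mathbb D$ of outgoing solutions with $[X,X_1]=0$ and $|A|+|B|=1$. A subsequence converges locally to a solution $X_*$ of the limit problem. Equation (14) shows that $[X_*,Z_*]$ vanishes at infinity, and hence everywhere. The Wronskian is a nondegenerate form on the four-dimensional solution space, and $[X_1,Z_*]=0$ in the limit problem. It follows that $X_*$ is a combination of $X_1$ and $Z_*$.

For the limiting $X_1$, both $h$ and $-T$ start out positive and increasing, and Eq. (8) with $\sigma=-2/r^2$ keeps them so. Since $X_*$ decays, $X_*=c_*Z_*$ for some constant $c_*$.

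To find $c_*$, put $y=Y(\varepsilon r)/\varepsilon$ and $I=r(MTy'-nT'y)$. Equations (4) and (8) give

$$I'=(M-n)(Ty/r+rT'y')-nry\,\sigma h .$$

On $R_0\le r\le R_1$ this is $O(r^{-3}+\omega_0^2r)$, and $\omega_0^2R_1^2\to0$. Equation (15) gives $I(R_1)=2A+o(1)$. Hence

$$I(r)=2A+O(r^{-2})+o(1),\qquad R_0\le r\le R_1.\tag{17}$$

At fixed $r$, $I\to c_*Y_\rho(0)(q+n_*)$. Letting $r\to\infty$ shows that $A\to\Lambda c_*$. Also $B\to c_*p_*(R_0)$, so $c_*\neq0$ and $A$ stays away from zero.

For small $\varepsilon$, the linear condition $[X,X_1]=0$ therefore selects exactly one outgoing solution with $A=1$. It is continuous on $\mathbb D$, analytic inside, and satisfies

$$X\to c_*Z_*\ \text{ locally},\qquad c_1\to c_*=1/\Lambda .\tag{18}$$

(iv) The frequency is fixed by the Wronskian of this solution with $Z=(p,1/r)$. Equation (16) gives $[X,Z](0)=-2f'(0)^2c_2$. With $R=\omega_0^{-1/2}$, Eqs. (8) and (9) give the exact identity

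$$-2f'(0)^2c_2=[X,Z](R)+\omega\int_0^R\left(\frac hr+pT\right)nr\,dr+\int_0^RM'h\,nr\,dr.\tag{19}$$

Note that $\varepsilon R\to0$ and $\ln R\simeq\ln(1/\varepsilon)$.

Suppose that $r\to\infty$ with $r\le2R$. Equation (17) then reads $r^3(T/r)'\to-2c_*$. Integrating from $r$ to a large fixed multiple of $r$, and using $|T|\le C/r$, we get

$$rT\to c_*,\qquad r^2T'\to-c_* .$$

For $r\le R$, the functions $x\mapsto r^3h(r+x)$ are bounded on $|x|\le r/2$ by Eq. (14). Any limit $H$ is a bounded solution on the line of $H_{xx}=2qH+c_*(\lim\omega r^2-2)$, and so is constant. Thus

$$qr^3h=c_*(1-\omega r^2/2)+o(1).$$

The three terms of Eq. (19) can now be evaluated. The first is $-n(T/R+T')+O(R^{-3})=o(\omega_0)$. The integral in the second tends to $2c_*\int_0^\infty p_*n_*\,dr=c_*q$, because its part beyond a fixed large radius $L$ is $O(L^{-2}+\varepsilon^2R^2)$. In the third, $M'\simeq-K\varepsilon^2r$, so it equals $-c_*K\varepsilon^2\ln R\,[1+o(1)]\simeq-c_*q\omega_0$. Therefore

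$$F(\omega)\equiv-\frac{2f'(0)^2c_2}{q\,c_1}=\omega-\omega_0+o(\omega_0).\tag{20}$$

(v) The growth rate is far smaller than the error in Eq. (20), but it is fixed by a conservation law. The flux $\Phi=nr\,{\rm Im}(h^*h'+T^*T')$ obeys

$$\Phi(r)=2f'(0)^2\,{\rm Im}(c_1^*c_2)+2\,{\rm Im}\,\omega\int_0^r{\rm Re}(h^*T)\,ns\,ds.\tag{21}$$

Take $r=1/|k|$, which exceeds $R_1$. By Eqs. (14) and (18), the integral tends to $c_*^2\int_0^\infty p_*n_*\,ds=q/(2\Lambda^2)$; its part beyond $L$ is $O(L^{-2}+\omega_0\ln(1/\omega_0))$. If ${\rm Im}\,\omega=o(\omega_0)$, then Eqs. (14) and (15) and the Hankel Wronskian give

$$\Phi(1/|k|)\simeq\pi|k|^2/2\simeq\pi|\omega|^2/4.\tag{22}$$

For real $\omega$, Eqs. (21) and (22) imply ${\rm Im}(c_2/c_1)>0$. So ${\rm Im}\,F<0$ on the diameter of $\mathbb D$. On the arc, Eq. (20) applies. The image of $\partial\mathbb D$ thus winds once round the origin, and $F$ has exactly one zero inside $\mathbb D$.

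This zero is an eigenvalue $\omega_{\rm v}+i\gamma$ with $\gamma>0$, and Eq. (20) gives $\omega_{\rm v}\simeq\omega_0$ and $\gamma=o(\omega_0)$. Setting $c_2=0$ in Eq. (21), we find

$$\pi\omega_{\rm v}^2/4\simeq\gamma\,q/\Lambda^2 .$$

The mode displaces the zero of $\psi$ by $r_{\rm v}=|c_1|e^{\gamma t}\simeq e^{\gamma t}/\Lambda$, per unit amplitude. The energy flux that it carries through the circle $r=1/|k|$ is

$$P=-2\oint{\rm Re}(\partial_t\delta\psi^*\,\partial_r\delta\psi)\,r\,d\theta\simeq2\pi\omega_{\rm v}\Phi\,e^{2\gamma t}\simeq\frac{\pi^2}{2}\Lambda^2\omega_{\rm v}^3r_{\rm v}^2 .$$

Since $a\simeq\omega_{\rm v}^2r_{\rm v}$ and $mn_0\xi^2=\hbar^2/g$, restoring units gives Eq. (5).

(vi) It remains to exclude other growing modes. The energy form is

$$Q_j=\int_0^\infty\left[|h'|^2+|T'|^2+\frac{j^2}{r^2}(|h|^2+|T|^2)+2n|h|^2-\frac{4j}{r^2}{\rm Re}(h^*T)\right]nr\,dr .$$

It is defined first for functions compactly supported in $(0,\infty)$, and then by density in the $H^1$ norm of $(u,v)$. For two growing modes, the associated sesquilinear form equals the same number multiplied by $\omega$ or by $\tilde\omega^*$. These differ, so $Q_j$ vanishes on the span of all growing modes. For $j=0$ this forces $h=0$, and then $T=0$.

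For $j=1$, fix a large $L$ and then take $\varepsilon$ small, so that $p>0$ on $(0,L]$. Following the treatment of the uniform vortex [12], we factor out the translation mode by writing $h=pU_1$ and $T=U_2/r$. By Eq. (9), the part of $Q_1$ from $r<L$ equals

$$\int_0^L\left[p^2|U_1'|^2+\frac{|U_2'|^2}{r^2}+\frac{2p}{r^3}|U_1-U_2|^2+M'p|U_1|^2\right]nr\,dr+n\left[\frac{rp'}{p}|h|^2-|T|^2\right]_{r=L}.$$

For $r>L$ we use $4|hT|/r^2\le n|h|^2+|T|^2/(2r^2)$. What remains of the exterior $h$-terms controls $\delta L|h(L)|^2$, with $\delta>0$ independent of $L$, while leaving $n|h|^2/2$ in the integrand. This dominates the boundary term in $h$, since $Lp'/p$ is close to $-3$.

Next, $p^2n$ is bounded below on $(0,L]$ and $|M'|pn\le C_L\varepsilon^2$. The Poincaré inequality on the disc therefore absorbs the $M'$ term. Finally,

$$Q_j[h,T]\ge Q_1[|h|,|T|]+(j-1)^2\int_0^\infty(|h|^2+|T|^2)\,n\,dr/r .$$

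Thus, for all $j\ge1$,

$$Q_j\ge-n(L)|T(L)|^2+\int_L^\infty\left[|T'|^2+\left(\tfrac12+(j-1)^2\right)\frac{|T|^2}{r^2}+\frac n2|h|^2\right]nr\,dr.\tag{23}$$

If there were two independent growing modes with $j=1$, a nontrivial combination would have $T(L)=0$. By Eq. (23) it would vanish for $r>L$, contradicting uniqueness for Eq. (8).

For $j\ge2$, we may assume that $n$ is within 1% of $q$ on $[L,10L]$. Also

$$\int_L^{10L}\left(|T'|^2+\frac{3|T|^2}{2r^2}\right)r\,dr\ge\sqrt{\tfrac32}\tanh\left(\sqrt{\tfrac32}\ln10\right)|T(L)|^2\ge1.2\,|T(L)|^2 .$$

A growing mode would therefore vanish for $r>10L$, which is again impossible. This completes the proof of uniqueness.

The instability also holds for the full GPE. If a linear part generates a strongly continuous semigroup and has spectrum in the open right half-plane, and the remainder is continuous and quadratically small in the same norm, then the equilibrium is nonlinearly unstable [13]. These conditions hold here for $\delta\psi\in H^2(\mathbb R^2)$.

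We turn to the bounds (6). Both $Y$ and $Y_\rho$ are positive. Put

$$\tau=\ln\rho,\qquad G=\tfrac12\partial_\tau\ln M,\qquad z=\frac{Y-\rho Y_\rho}{Y+\rho Y_\rho}\in(-1,1).$$

Equation (4) becomes

$$z_\tau=-2z+G(1-z^2),\qquad \partial_\tau\ln\frac{\sqrt M\,(Y+\rho Y_\rho)}{2\rho}=Gz,\tag{24}$$

with $z\to0$ at both ends. Integrating the second equation, and eliminating $G$ with the first, gives the exact formula

$$\Lambda=\sqrt q\,\exp\left(-\int Gz\,d\tau\right)=\sqrt q\,\exp\left(-2\int\frac{z^2\,d\tau}{1-z^2}\right).\tag{25}$$

This proves the upper bound. If $G\le0$, then $z\le0$, and Eq. (24) gives $|z|<\tanh\int_{-\infty}^\tau|G|\,d\tau'$. Hence

$$\int Gz\,d\tau<\ln\cosh(\tfrac12\ln q)=\ln\frac{1+q}{2\sqrt q},$$

which is the lower bound.

The lower bound is approached when the fall of $M$ is concentrated in a short interval of $\tau$, where the term $-2z$ is negligible. The upper bound is approached when the fall is spread over a long interval, because $|z|\le\sup|G|/2$.

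The results so far concern small displacements. To follow the outward spiral we use the point-vortex acoustic approximation of Refs. [1,2]. This is a leading-order calculation without error bounds, and is not part of the theorem. It assumes subsonic motion and a core much smaller than both the dimple and the wavelength.

In physical units, let $\bar n=(\mu-V)/g$, $\Pi=g\,\delta n/m$ and $\kappa=2\pi\hbar/m$. A vortex at $\mathbf r_{\rm v}(t)$ drives the fluid through

$$\partial_t\mathbf v+\nabla\Pi=\kappa\,\dot{\mathbf r}_{\rm v}\times\hat{\mathbf z}\;\delta(\mathbf r-\mathbf r_{\rm v}),\qquad \frac mg\,\partial_t\Pi+\nabla\cdot(\bar n\mathbf v)=0 .$$

On a circular orbit the force is radial, and each harmonic $e^{ij(\theta-\omega_{\rm v}t)}$ of it has amplitude $\kappa\omega_{\rm v}\delta(r-r_{\rm v})/2\pi$. Let $k=\omega_{\rm v}/c_\infty$, where $c_\infty$ is the exterior sound speed. Let $\phi_j$ be the regular solution of

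$$r^{-1}(rM\phi_j')'+j^2(k^2-M/r^2)\phi_j=0$$

that behaves as $J_j(jkr)$ plus an outgoing wave. The radial Green's function gives the far field

$$\Pi_j=\tfrac i4\,\kappa\omega_{\rm v}r_{\rm v}\,M(r_{\rm v}/w)\,\phi_j'(r_{\rm v})\,H_j^{(1)}(jkr).$$

Integrating the intensity $m\bar n_\infty\Pi^2/c_\infty$ round a large circle yields Eq. (1) with

$$\beta=2\pi^2M(r_{\rm v}/w)^2\sum_{j\ge1}\frac{|\phi_j'(r_{\rm v})|^2}{j\,k^2}.\tag{26}$$

For $kw\ll1$ and $kr_{\rm v}\ll1$ the dipole dominates, and $\phi_1\simeq kwY/2$. Therefore

$$\beta(r_{\rm v})=\frac{\pi^2}{2}\,(MY_\rho)^2\Big|_{\rho=r_{\rm v}/w}.\tag{27}$$

Since $\partial_\tau\ln(MY_\rho)=2z/(1-z)$, in a monotone dimple $\beta$ falls steadily from $\pi^2\Lambda^2/2$ at the centre to $\pi^2/2$ outside. The Magnus relation for the vortex energy is $dE/dr_{\rm v}=-2\pi\hbar\bar n\,\omega_{\rm v}r_{\rm v}$, so energy balance gives the spiral

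$$\dot r_{\rm v}=\frac{\beta\,\hbar\omega_{\rm v}^2}{2\pi[\mu-V(r_{\rm v})]}\,r_{\rm v}.\tag{28}$$

At small $r_{\rm v}$ this reproduces the rate $\gamma$ of Eq. (5) by an independent route. In the opposite limit $kw\gg1$, the wave enters the dimple without reflection. Flux conservation then gives $|\phi_1'(0)|=k/2q$, and a vortex near the centre has $\beta=\pi^2/2$.

The value of Refs. [1,2] is thus recovered for short waves or distant orbits. It fails near the centre of a wide dimple, where $kw\sim(\xi/w)\ln(w/\xi)$ is small. No choice of reference density repairs this, because $mn_0\xi^2=\hbar^2/g$ does not depend on density. The excess there is also not caused by radial motion, since $\gamma/\omega_{\rm v}\to0$.

For the depth $V_0=0.6\mu$ used in Ref. [3], $q=2.5$, and Eq. (6) gives $10.0<\beta<12.4$ for every monotone shape in the wide limit. That is more than twice the uniform value. The fitted $6.3\pm0.9$ lies between the two limits. We do not claim quantitative agreement, since those simulations have $w\approx5\xi$, $kw$ of order one and finite orbits, and the theorem supplies no explicit threshold for $w/\xi$.

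In summary, a singly quantized vortex at the centre of a wide dimple with $V_0<\mu$ is unstable to sound emission through exactly one mode. Its growth rate is $\pi\Lambda^2\hbar\omega_{\rm v}^2/4\mu$, and it radiates according to Eq. (1) with $\beta=\pi^2\Lambda^2/2$. The factor $\Lambda$ follows from one static radial equation. For monotone dimples it exceeds one and is confined, by the depth alone, to the sharp range (6).

---

[1] E. Lundh and P. Ao, Phys. Rev. A **61**, 063612 (2000).

[2] W. F. Vinen, Phys. Rev. B **61**, 1410 (2000); **64**, 134520 (2001).

[3] N. G. Parker, N. P. Proukakis, C. F. Barenghi, and C. S. Adams, Phys. Rev. Lett. **92**, 160403 (2004), arXiv:cond-mat/0312520.

[4] C. F. Barenghi, N. G. Parker, N. P. Proukakis, and C. S. Adams, arXiv:cond-mat/0405635; N. G. Parker, A. J. Allen, C. F. Barenghi, and N. P. Proukakis, arXiv:1109.0039.

[5] L. Giacomelli and I. Carusotto, Phys. Rev. Research **2**, 033139 (2020), arXiv:1905.02447.

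[6] I. Araya Day and C. W. J. Beenakker, arXiv:2612.36945.

[7] R. L. Jerrard and D. Smets, arXiv:1301.5213.

[8] M. del Pino, R. Juneman, and M. Musso, arXiv:2507.18590, justifying an expansion of Yu. N. Ovchinnikov and I. M. Sigal, Nonlinearity **11**, 1277 (1998).

[9] M. S. Howe, *Theory of Vortex Sound* (Cambridge University Press, Cambridge, 2003).

[10] B. Y. Rubinstein and L. M. Pismen, Physica D **78**, 1 (1994); A. A. Svidzinsky and A. L. Fetter, Phys. Rev. A **62**, 063617 (2000).

[11] R.-M. Hervé and M. Hervé, Ann. Inst. H. Poincaré C **11**, 427 (1994); X. Chen, C. M. Elliott, and T. Qi, Proc. R. Soc. Edinburgh A **124**, 1075 (1994).

[12] P. Mironescu, J. Funct. Anal. **130**, 334 (1995); M. del Pino, P. Felmer, and M. Kowalczyk, Int. Math. Res. Not. **2004**, 1511 (2004).

[13] J. Shatah and W. Strauss, Contemp. Math. **255**, 189 (2000).
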